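\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{Stability of K\"ahler-Ricci flow in the uniform norm of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zheng's stability theorem for the K\"ahler-Ricci flow near a K\"ahler-Ricci soliton on a Fano manifold. If the initial potential is small in $L^\infty$, the weak flow exists for all time, and the modified flow converges smoothly and exponentially to a nearby soliton. No symmetry of the initial potential and no bound on its volume form are needed. The proof consists in showing that, in a fixed time, the flow halves the uniform distance to the orbit of the soliton. It rests on the maximum principle, the Bochner formula and standard interior estimates.
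\end{abstract}

\maketitle

\section{Introduction}

On a Fano manifold $M$ of dimension $n$, Hamilton's Ricci flow \cite{Ha} is usually studied in the normalized form
\begin{equation}\label{KRF}
\p_t\om(t)=-\Ric(\om(t))+\om(t),\qquad \om(0)\in 2\pi c_1(M).
\end{equation}
Its solutions exist for all time by Cao \cite{Cao}. The expected limits are K\"ahler-Ricci solitons, that is, pairs $(\om,X)$ of a K\"ahler form and a holomorphic vector field with
\begin{equation}\label{sol}
\Ric(\om)-\om=L_X\om .
\end{equation}
Let $\varsigma_t$ be the flow of $V=\Re X=\frac12(X+\bar X)$. Then $\tom(t)=\varsigma_t^*\om(t)$ solves the modified K\"ahler-Ricci flow
\begin{equation}\label{MKRF}
\p_t\tom=-\Ric(\tom)+\tom+L_V\tom ,
\end{equation}
of which $\om$ is a fixed point. Building on Perelman's estimates, Tian-Zhu \cite{TZ} proved convergence to the soliton when the initial metric is invariant under the group $K_X$ generated by $\Im X$. Guo-Phong-Sturm \cite{GPS} gave a short proof using more recent techniques, and Dervan-Sz\'ekelyhidi \cite{DS} removed the invariance assumption.

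The stability problem concerns flows which start near $\om$; see Chen-Li \cite{CL}, Zhu \cite{Zhu} and Sun-Wang \cite{SuW}. Zheng \cite{Zheng} considered rough initial potentials in the set
\[
\mathcal N(\eps_0;B,p)=\{\vphi_0 :\ \|\vphi_0\|_{L^\infty}\le\eps_0,\ \|\om_{\vphi_0}^n/\om^n\|_{L^p}\le B\},\qquad p>1,
\]
where $\om_{\vphi_0}=\om+\ddb\vphi_0\ge0$. His main theorem says that, for small $\eps_0$, the weak flow is global and converges in the Cheeger-Gromov sense, and that for $K_X$-invariant $\vphi_0$ the modified flow converges exponentially to a unique nearby soliton. We prove it in the following stronger form.

\begin{thm}\label{main}
Let $(\om,X)$ be a K\"ahler-Ricci soliton on a Fano manifold $M$. There are positive constants $\eps_0,\delta,C_0,C_1,\dots$ with the following property. Let $\vphi_0$ be an $\om$-plurisubharmonic function with $\|\vphi_0\|_{L^\infty}\le\eps$, where $0<\eps\le\eps_0$. Then the weak K\"ahler-Ricci flow $\om(t)$ starting from $\vphi_0$ exists and is smooth for all $t>0$. Moreover, there is a biholomorphism $\sigma$ preserving $X$ such that, for all $k\ge0$ and $t\ge2$,
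\begin{equation}\label{decay}
\|\tom(t)-\sigma^*\om\|_{C^k}\le C_k\eps^{3/4}e^{-\delta t},\qquad
\|\sigma^*\om-\om\|_{C^k}\le C_k\eps .
\end{equation}
Thus the modified flow converges exponentially to the nearby soliton $(\sigma^*\om,X)$. In particular $(\varsigma_t\circ\sigma^{-1})^*\om(t)\to\om$ smoothly, so $\om(t)$ converges in the Cheeger-Gromov sense.
\end{thm}

The case $X=0$ reads as follows.

\begin{thm}\label{KE}
If $\om$ is a K\"ahler-Einstein metric on a Fano manifold, then the weak K\"ahler-Ricci flow from any $\om$-plurisubharmonic function of sufficiently small $L^\infty$ norm exists for all time and converges smoothly and exponentially to a nearby K\"ahler-Einstein metric.
\end{thm}

The proof in \cite{Zheng} uses the geometry of the space of K\"ahler metrics, the $K$-energy and Perelman's entropy, the uniqueness theorems of Bando-Mabuchi and Tian-Zhu, the Futaki invariant and a De Giorgi iteration. None of these is used here. Nor do we use Perelman's estimates or a \L ojasiewicz-Simon inequality.

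The closest earlier work is that of Chen-Hallgren-Lavoyer \cite[Theorem E]{CHL}. They prove exponential convergence, after a fixed biholomorphism, for every smooth initial metric. So the removal of $K_X$-invariance is due to them, and their theorem is global while ours is local. Their proof is the compact analogue of an argument for asymptotically conical shrinkers. Following Chiu-Sz\'ekelyhidi \cite{CS}, it absorbs the neutral modes of the linearized flow by moving the reference metric in a family of model solitons. We use this mechanism too. It is the classical one for an integrable equilibrium (see \cite{PSZ}), and we apply it in the manner of an improvement of flatness (see \cite{Sa}). The description of the neutral modes goes back to Futaki \cite{Fu}, and appears in the form we need in \cite[Lemma 2.2]{Zhu}.

What makes the present proof short is that closeness is measured only by the uniform distance $d$ between potentials. Biholomorphisms are isometries for $d$, so every estimate is made at the one metric $\om$. The maximum principle controls $d$ on an interval of any length, so no continuity argument is needed. Finally, interpolation turns $d\le\eps$ into a $C^2$ bound of order $\eps^{3/4}$, so the nonlinear terms are of order $\eps^{3/2}$. Comparison with the linear flow then gives, for a suitable biholomorphism $\tau$, the explicit inequality
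\[
d(\tom(T),\tau^*\om)\le C\big(e^{-\lambda T}\eps+e^{5T/2}\eps^{3/2}\big),
\]
where $\lambda>0$ is a spectral gap. The theorem follows by iterating it. The same estimates cover rough initial data.

Section \ref{basic} lists the standard facts we quote and proves the short time estimates. Section \ref{hol} treats the linearized equation and the holomorphic transformations. Section \ref{exp} proves exponential convergence for smooth data, and Section \ref{weak} passes to the weak flow.

\section{Notations and basic results}\label{basic}

Fix the soliton $\om=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and put $\Delta=g^{i\bar j}\p_i\p_{\bar j}$. All norms are taken with respect to $\om$, and $\|\cdot\|$ is the sup norm. Constants $C,C_k,\dots$ depend only on $(M,\om)$ and on their indices, and may change from line to line.

Since $H^{0,1}(M)=0$, we have $\iota_X\om=\sqrt{-1}\bar\p\theta$ for some function $\theta$. By \eqref{sol} we may take $\theta$ real, and
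\begin{equation}\label{theta}
X=g^{i\bar j}\theta_{\bar j}\p_i,\qquad R_{i\bar j}-\theta_{i\bar j}=g_{i\bar j},\qquad L_V\om=\ddb\theta .
\end{equation}
Write $\om(t)=\om_{\vphi(t)}$ and $\tom(t)=\om_{\phi(t)}$. After the potentials are adjusted by functions of $t$ vanishing at $t=0$, the two flows become
\begin{align}
\dot\vphi&=\log\frac{\om_\vphi^n}{\om^n}+\vphi-\theta,\label{pot}\\
\dot\phi&=\log\frac{\om_\phi^n}{\om^n}+\phi+V\phi.\label{mpot}
\end{align}
If $\psi$ is the difference of two smooth solutions of either equation, the maximum principle gives
\begin{equation}\label{comp}
\sup_M\psi(t)\le e^t\sup_M\psi(0).
\end{equation}

For real $(1,1)$-forms in $2\pi c_1(M)$ we define
\[
d(\om',\om'')=\min\{\|f\| :\ \om'-\om''=\ddb f\}.
\]
This is a distance, and it is invariant under all biholomorphisms. Let $G$ be the group of biholomorphisms preserving $V$, or equivalently $X$. It is a closed subgroup of $\mathrm{Aut}(M)$, and hence a Lie group acting smoothly on $M$. Pull-back by an element of $G$ takes solutions of \eqref{MKRF} to solutions.

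We quote three standard facts about the smooth flow.

\begin{thm}[Cao \cite{Cao}]\label{cao}
For any initial K\"ahler form in $2\pi c_1(M)$, equation \eqref{KRF} has a unique smooth solution on $[0,\infty)$.
\end{thm}

\begin{thm}[Aubin-Yau inequality and parabolic Schwarz lemma, {\cite[Proposition 2.5, Theorem 2.6]{SW}}]\label{trace}
There is $K\ge0$, depending only on the curvature of $\om$, such that along any smooth solution of \eqref{KRF} both $Q=\log\tr_\om\om(t)$ and $Q=\log\tr_{\om(t)}\om$ satisfy
\[
(\p_t-\Delta_{\om(t)})Q\le K\tr_{\om(t)}\om+1 .
\]
\end{thm}

\begin{thm}[Interior estimates, {\cite[Corollary 1.2]{ShW}}]\label{interior}
Let $0<s\le1$. If a smooth solution of \eqref{KRF} satisfies $N^{-1}\om\le\om(t)\le N\om$ on $[s/2,1]$, then $\|\om(t)\|_{C^k}\le C_{k,s,N}$ on $[s,1]$ for every $k$.
\end{thm}

The references state the last two results for $\p_t\om=-\Ric$. The extra term in \eqref{KRF} contributes $\pm1$ in Theorem \ref{trace}, and is removed by rescaling in Theorem \ref{interior}.

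The next lemma is the smoothing property of Chen-Tian-Zhang \cite{CTZ} and Song-Tian \cite{ST}. We include a proof, in which their volume estimate and trace estimate are merged into one step.

\begin{lem}\label{smooth}
Let $\vphi$ be a smooth solution of \eqref{pot} with $\|\vphi(0)\|\le1$. For $0<s\le t\le1$ we have $\om_{\vphi(t)}\ge C_s^{-1}\om$ and $\|\vphi(t)\|_{C^k}\le C_{k,s}$.
\end{lem}

\begin{proof}
Comparing with the solution that starts from $0$, we get $|\vphi|\le C$ on $M\times[0,1]$ from \eqref{comp}. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\om_\vphi$ with respect to $\om$, and put
\[
h=\sum_i\Big(\log\mu_i+\frac1{\mu_i}\Big),\qquad \Box=\p_t-\Delta_{\om_\vphi}.
\]
Then $\Box\vphi=h-n+\vphi-\theta\ge h-C$. The $i$-th summand of $h$ is at least $\max\{1,\log\mu_i,\frac1{2\mu_i}\}$. Hence $h\ge n$, $\tr_{\om_\vphi}\om\le2h$, and $Q\le2h$ for both functions $Q$ of Theorem \ref{trace}. With $A=2K+4$ we obtain, for $t\le1$,
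\[
\Box(tQ-A\vphi)\le 2h+(2K+1)h-A(h-C)=AC-h .
\]
If $tQ-A\vphi$ attains its maximum over $M\times[0,1]$ at a positive time, then $Q\le2h\le2AC$ at that point. At $t=0$ the function is at most $A$. In either case $tQ\le C$ everywhere, so
\[
e^{-C/t}\om\le\om_{\vphi(t)}\le e^{C/t}\om .
\]
Now apply Theorem \ref{interior}, and then elliptic estimates to $\Delta\vphi=\tr_\om\om_\vphi-n$.
\end{proof}

\begin{lem}\label{small}
Let $\phi$ be a smooth solution of \eqref{mpot} with $\|\phi(0)\|\le\eps$. Then $\|\phi(t)\|\le e^t\eps$ for all $t\ge0$, and
\[
\|\phi(t)\|_{C^k}\le C_k(e^t\eps)^{3/4}\qquad\text{if } t\ge1 \text{ and } e^t\eps\le1 .
\]
\end{lem}

\begin{proof}
The first claim is \eqref{comp}, since $0$ solves \eqref{mpot}. For the second, let $\vphi$ solve \eqref{pot} with $\vphi(0)=\phi(t-1)$. Then $\om_{\phi(t)}=\varsigma_1^*\om_{\vphi(1)}$, so Lemma \ref{smooth} and the bound $\|\phi(t)\|\le1$ give $\|\phi(t)\|_{C^{4k}}\le C_k$. We conclude by the interpolation inequality $\|f\|_{C^k}\le C_k\|f\|^{3/4}\|f\|_{C^{4k}}^{1/4}$.
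\end{proof}

\section{Choice and estimate of holomorphic transformations}\label{hol}

The linearization of \eqref{mpot} at $0$ is $\dot w=Lw$, where
\[
L=\Delta+V+1
\]
acts on real functions. Inner products are taken in $L^2(e^\theta\om^n)$. The constants are eigenfunctions of $L$ with eigenvalue $1$, but they do not affect the metric. We now show that there are no other growing modes, and that the neutral modes come from $G$.

\begin{lem}[cf.\ \cite{Fu}, {\cite[Lemma 2.2]{Zhu}}]\label{spec}
The operator $L$ is self-adjoint, and $L\le0$ on the orthogonal complement of the constants. If $u\in\ker L$, then $Y_u=g^{i\bar j}u_{\bar j}\p_i$ is holomorphic and commutes with $X$.
\end{lem}

\begin{proof}
On complex-valued functions consider
\[
Pf=\Delta f+\bar Xf=g^{i\bar j}(f_{i\bar j}+\theta_if_{\bar j}).
\]
Integration by parts gives $(Pf,f')=-(\bar\p f,\bar\p f')$, so $P$ is self-adjoint. So is $L$, because $Lu=\Re(Pu)+u$ for real $u$. Commuting covariant derivatives and using \eqref{theta}, we find
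\[
\nabla_{\bar k}Pf=g^{i\bar j}(\nabla_i+\theta_i)\nabla_{\bar j}\nabla_{\bar k}f-f_{\bar k}.
\]
If $Pf=-\nu f$, pairing this with $\bar\p f$ yields
\[
(\nu-1)\|\bar\p f\|_{L^2}^2=\|\bar\nabla\bar\nabla f\|_{L^2}^2 .
\]
Hence $P+1\le0$ on the complement of the constants, and $g^{i\bar j}f_{\bar j}\p_i$ is holomorphic whenever $(P+1)f=0$. For real $u\perp1$ it follows that $(Lu,u)=((P+1)u,u)\le0$.

If $Lu=0$, then $u\perp1$ and equality holds, so $(P+1)u=0$. Thus $Y_u$ is holomorphic, and $\bar Xu=-\Delta u-u$ is real. Consequently $Xu=\bar Xu=Y_u\theta$. As both vector fields are holomorphic,
\[
g_{k\bar l}[X,Y_u]^k=X^iu_{i\bar l}-Y_u^i\theta_{i\bar l}=\p_{\bar l}(Xu-Y_u\theta)=0 .\qedhere
\]
\end{proof}

Since $L$ is elliptic, $\ker L$ is finite dimensional, and the spectrum of $L$ on $(\mathbb R\oplus\ker L)^\perp$ lies in $(-\infty,-\lambda]$ for some $\lambda>0$. The heat operator $e^L$ is bounded from $L^2$ to $C^0$, so
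\begin{equation}\label{gap}
\|e^{tL}f\|\le Ce^{-\lambda t}\|f\|_{L^2}\qquad\text{for } f\perp\mathbb R\oplus\ker L,\quad t\ge1 .
\end{equation}

For $u\in\ker L$, let $\tau_u$ be the time-one map of $\Re Y_u$. By Lemma \ref{spec}, $\tau_u\in G$.

\begin{lem}\label{gauge}
For $u\in\ker L$ we have $d(\tau_u^*\om,\om)\le\|u\|$ and $d(\tau_u^*\om,\om_u)\le C\|u\|^2$.
\end{lem}

\begin{proof}
Since $L_{\Re Y_u}\om=\ddb u$, we have $\tau_u^*\om=\om_\rho$ with $\rho=\int_0^1u\circ\tau_{su}\,ds$. Clearly $\|\rho\|\le\|u\|$. Also $\|\rho-u\|\le\|(\Re Y_u)u\|\le C\|u\|^2$, because all norms on $\ker L$ are equivalent.
\end{proof}

\section{Exponential convergence}\label{exp}

The following proposition is the main step.

\begin{prop}\label{half}
There are $T\ge2$ and $\eps_1\in(0,1)$ with the following property. If $\tom$ is a smooth solution of \eqref{MKRF} with $d(\tom(0),\om)\le\eps\le\eps_1$, then there is $u\in\ker L$ such that
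\[
\|u\|\le C\eps,\qquad d(\tom(T),\tau_u^*\om)\le\eps/2 .
\]
\end{prop}

\begin{proof}
Let $T\ge2$ be arbitrary for now, and suppose that $e^T\eps$ is small. The constants below do not depend on $T$ or $\eps$. Write $\tom=\om_\phi$, where $\phi$ solves \eqref{mpot} and $\|\phi(0)\|\le\eps$. By Lemma \ref{small}, $\|\phi(t)\|_{C^2}\le C(e^T\eps)^{3/4}$ for $1\le t\le T$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le\frac12$, on this interval
\[
|\dot\phi-L\phi|=\Big|\log\frac{\om_\phi^n}{\om^n}-\Delta\phi\Big|\le E:=C(e^T\eps)^{3/2}.
\]
The maximum principle, with the barriers $\pm E(e^{t-1}-1)$, gives
\[
\|\phi(T)-e^{(T-1)L}\phi(1)\|\le e^TE .
\]
Decompose $\phi(1)=c+u+f$, with $c\in\mathbb R$, $u\in\ker L$ and $f$ orthogonal to $\mathbb R\oplus\ker L$. As $\|\phi(1)\|\le e\eps$, we have $\|u\|+\|f\|_{L^2}\le C\eps$. Moreover
\[
e^{(T-1)L}\phi(1)=e^{T-1}c+u+e^{(T-1)L}f .
\]
The constant term does not contribute to $d$. By \eqref{gap} and Lemma \ref{gauge},
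\[
d(\tom(T),\tau_u^*\om)\le d(\om_{\phi(T)},\om_u)+C\eps^2\le C\big(e^{-\lambda T}\eps+e^{5T/2}\eps^{3/2}\big).
\]
First fix $T$ with $Ce^{-\lambda T}\le\frac14$. Then take $\eps_1$ so small that the argument above applies and $Ce^{5T/2}\eps_1^{1/2}\le\frac14$.
\end{proof}

\begin{prop}\label{conv}
There are $\eps_2\in(0,\eps_1]$ and $\delta>0$ such that every smooth solution of \eqref{MKRF} with $d(\tom(0),\om)\le\eps\le\eps_2$ satisfies \eqref{decay} for some $\sigma\in G$ and all $t\ge1$.
\end{prop}

\begin{proof}
Starting from $\sigma_0=\mathrm{id}$, we construct $\sigma_j\in G$ with
\begin{equation}\label{ind}
d(\tom(jT),\sigma_j^*\om)\le2^{-j}\eps .
\end{equation}
Given $\sigma_j$, apply Proposition \ref{half} to the solution $(\sigma_j^{-1})^*\tom(jT+t)$. It provides $u_j\in\ker L$ with $\|u_j\|\le C2^{-j}\eps$. By the invariance of $d$, the map $\sigma_{j+1}=\tau_{u_j}\circ\sigma_j$ satisfies \eqref{ind} with $j+1$ in place of $j$.

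Give $G$ a right-invariant Riemannian metric; such a metric is complete. The path $s\mapsto\tau_{su_j}\circ\sigma_j$, $0\le s\le1$, joins $\sigma_j$ to $\sigma_{j+1}$ and has length at most $C\|u_j\|$. Hence $\sigma_j$ converges to some $\sigma\in G$ at distance at most $C\eps$ from the identity. This gives the second inequality in \eqref{decay}. By Lemma \ref{gauge}, $d(\sigma_{j+1}^*\om,\sigma_j^*\om)\le\|u_j\|$. Summing and using \eqref{ind}, we get
\[
d\big((\sigma^{-1})^*\tom(jT),\om\big)=d(\tom(jT),\sigma^*\om)\le C2^{-j}\eps .
\]
Choose $\eps_2$ with $Ce^{T+1}\eps_2\le1$. Lemma \ref{small}, applied to $(\sigma^{-1})^*\tom(jT+t)$, shows that
\[
\|(\sigma^{-1})^*\tom(t)-\om\|_{C^k}\le C_k(2^{-j}\eps)^{3/4}\qquad\text{for } jT+1\le t\le(j+1)T+1 .
\]
Since $\sigma$ lies in a fixed compact subset of $G$, pulling back by $\sigma$ gives the first inequality in \eqref{decay}, with $\delta=\frac{3\log2}{4T}$.
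\end{proof}

\section{Weak flow}\label{weak}

Put $\eps_0=\eps_2/(2e)$, and let $\vphi_0$ be as in Theorem \ref{main}. We recall how the weak flow is defined \cite{CTZ,ST,GZ}; its existence follows from Lemma \ref{smooth}.

By Demailly's regularization theorem (see \cite{BK}), $\vphi_0$ is the decreasing limit of smooth functions $\vphi_{0,j}$ with $\om_{\vphi_{0,j}}>0$. The compact sets $\{\vphi_{0,j}\ge2\eps\}$ decrease to the empty set, so $\|\vphi_{0,j}\|\le2\eps\le1$ for large $j$. Let $\vphi_j$ be the solution of \eqref{pot} starting from $\vphi_{0,j}$. By \eqref{comp} the $\vphi_j$ decrease in $j$. By Lemma \ref{smooth} they converge in $C^\infty_{\rm loc}(M\times(0,1])$ to a solution $\vphi$ with $\om_\vphi>0$. Theorem \ref{cao} continues this solution for all $t\ge1$, and $\om(t)=\om_{\vphi(t)}$ is the weak K\"ahler-Ricci flow.

If $\vphi_0\in\mathcal N(\eps_0;B,p)$, then $\vphi_0$ is continuous by Ko\l odziej's theorem (see \cite[Section 3.1]{ST}), and $\vphi_{0,j}\to\vphi_0$ uniformly by Dini's theorem. In this case \eqref{comp} shows that $\vphi(t)\to\vphi_0$ uniformly as $t\to0$, and that every uniformly convergent smooth approximation has the same limit flow. So $\om(t)$ is the weak flow considered in \cite{Zheng}.

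\begin{proof}[Proof of Theorems \ref{main} and \ref{KE}]
We have just seen that $\om(t)$ is smooth for all $t>0$. By the first part of Lemma \ref{small}, $d(\varsigma_1^*\om_{\vphi_j(1)},\om)\le2e\eps$ for large $j$. Letting $j\to\infty$, we obtain
\[
d(\tom(1),\om)\le2e\eps\le\eps_2 .
\]
Proposition \ref{conv}, applied to the smooth solution $\tom(1+t)$, gives \eqref{decay} for $t\ge2$. Since $\sigma$ preserves $X$, the pair $(\sigma^*\om,X)$ is a K\"ahler-Ricci soliton, and
\[
(\varsigma_t\circ\sigma^{-1})^*\om(t)=(\sigma^{-1})^*\tom(t)\longrightarrow\om
\]
smoothly. This proves Theorem \ref{main}. If $\om$ is K\"ahler-Einstein, then $X=0$ and $\tom(t)=\om(t)$, which gives Theorem \ref{KE}.
\end{proof}

\end{document}
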